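\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Omi}{\Omega_{\mathrm{in}}}
\newcommand{\Omo}{\Omega_{\mathrm{out}}}
\newcommand{\hi}{h_{\mathrm{in}}}
\newcommand{\ho}{h_{\mathrm{out}}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\rout}{r_{\mathrm{out}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\mathcal{K}_{\alpha,\beta}^N}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{A test-function proof\\ of the Hersch--Weinberger inequality}}
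\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Anoop, Bobkov, Ghosh \& Pochinka} \cite{ABGP} showed that the concentric spherical shell has the largest first Robin eigenvalue in a class of domains in $\R^N$ with one hole, defined by constraints on the volume and on the two boundary components. Their proof follows the gradient flow of Morse approximations of the first eigenfunction. We obtain the same theorem by inserting one explicit function into the Rayleigh quotient: the minimum of two web functions, one for each boundary component. The argument needs no cut, flow, approximation, or auxiliary eigenvalue problem. It also improves the bound by the ratio of the volumes and identifies the case of equality.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $N\geq 2$, and let $\Omi,\Omo\subset\R^N$ be bounded domains with connected boundaries of class $C^{2,\theta}$, $\theta\in(0,1)$, such that $\overline{\Omi}\subset\Omo$. Put $\Omega=\Omo\setminus\overline{\Omi}$. Given $\hi,\ho\in(0,+\infty]$, we study the problem
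\begin{equation}\tag{$\mathcal{RR}$}\label{eq:RR}
\left\{
\begin{aligned}
-\Delta u&=\lambda u &&\text{in }\Omega,\\
\pa_\nu u+\hi u&=0 &&\text{on }\pa\Omi,\\
\pa_\nu u+\ho u&=0 &&\text{on }\pa\Omo.
\end{aligned}
\right.
\end{equation}
Here $\nu$ is the exterior unit normal of $\Omega$, and an infinite parameter means the Dirichlet condition. The first eigenvalue of \eqref{eq:RR} is positive and simple, and it equals
\begin{equation}\label{eq:rayleigh}
\lambda_1(\Omega)=\min_{v\in\widetilde H^1(\Omega)\setminus\{0\}}\frac{Q_\Omega(v)}{\int_\Omega v^2\dd x},
\qquad
Q_\Omega(v)=\int_\Omega|\nabla v|^2\dd x+\hi\int_{\pa\Omi}v^2\dd\sigma+\ho\int_{\pa\Omo}v^2\dd\sigma.
\end{equation}
The space $\widetilde H^1(\Omega)$ consists of the functions in $H^1(\Omega)$ that vanish on every boundary component with an infinite parameter. Terms containing an infinite parameter are omitted, both in \eqref{eq:rayleigh} and below.

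We write $|\cdot|$ for volume or for $(N-1)$-dimensional Hausdorff measure, as appropriate, and $B_r=\{|x|<r\}$. For $\beta>\alpha>0$, the comparison domain is the shell
\[
A=B_\beta\setminus\overline{B_\alpha}.
\]

The inequality $\lambda_1(\Omega)\leq\lambda_1(A)$ goes back to \textsc{Hersch} \cite{Hersch}. He proved it for planar Dirichlet membranes having the same area and the same two boundary lengths as $A$. He divided $\Omega$ along the \textit{effectless cut} of \textsc{Weinberger} \cite{Weinberger}, a curve on which the first eigenfunction satisfies the Neumann condition. Each piece was then estimated by the method of interior parallels, as in \textsc{Payne \& Weinberger} \cite{PW}. \textsc{Anoop, Bobkov \& Ghosh} \cite{ABG} examined the regularity of the cut and treated Robin conditions in the plane.

For $N\geq3$, the estimates with the Neumann condition on one boundary component are due to \textsc{Paoli, Piscitelli \& Trani} \cite{PPT} and \textsc{Della Pietra \& Piscitelli} \cite{DP}, see also \cite{AG}. They require the other component to be convex. For the Dirichlet--Robin problem, \textsc{Gavitone \& Piscitelli} \cite{GP} proposed a test function built from the distances to both components, but it was pointed out in \cite[Section~1]{ABGP} that this function can have a jump. \textsc{Amato, Gavitone \& de Giovanni} \cite{AGG} developed the effectless cut for axisymmetric domains.

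The general result was obtained by \textsc{Anoop, Bobkov, Ghosh \& Pochinka} \cite{ABGP} for the following class. We say that $\Omega\in\K$ if
\[
|\pa\Omo|=|\pa B_\beta|,\qquad |\Omega|\geq|A|,
\]
and, in addition,
\begin{itemize}
\item for $N=2$: $|\pa\Omi|=|\pa B_\alpha|$;
\item for $N\geq3$: $\Omi$ and $\Omo$ are convex, and $W_{N-1}(\Omi)=W_{N-1}(B_\alpha)$.
\end{itemize}
The quermassintegral $W_{N-1}$ is recalled in Section~\ref{sec:parallel}. Our purpose is to give a short proof of \cite[Theorem~1.1]{ABGP}, which we state in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $N\geq2$, $\hi,\ho\in(0,+\infty]$, and $\beta>\alpha>0$. Every $\Omega\in\K$ satisfies
\begin{equation}\label{eq:main}
\lambda_1(\Omega)\leq\frac{|A|}{|\Omega|}\,\lambda_1(A)\leq\lambda_1(A).
\end{equation}
\end{theorem}

In \cite{ABGP}, the eigenfunction of $\Omega$ is approximated by Morse eigenfunctions of problems with a potential, and the two boundary components are moved by the gradient flow. The stable manifold theorem shows that they sweep out almost all of $\Omega$. The known mixed inequalities are then applied to the swept regions, and two limits are taken.

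We do not divide $\Omega$ at all. We split the radial eigenfunction of $A$ at its maximum, normalized to be $1$, and transplant the two halves to layers along $\pa\Omi$ and $\pa\Omo$. These layers may overlap, and we take the smaller of the two values. The overlap does no harm because the density
\[
|\nabla w|^2+\lambda_1(A)\,(1-w^2)
\]
is nonnegative for $0\leq w\leq1$, and therefore subadditive under taking minima.

Transplanting a profile by a distance function and continuing it by its maximum is the usual \textit{web function} construction, cf.\ \cite{PW,PPT,DP}. Using both halves of the radial eigenfunction is the idea of \cite{GP}, the work closest to ours. What we add is the gluing by a minimum and the estimate through the above density. The only geometric results we quote are Sz.-Nagy's inequalities in the plane and standard facts on convex bodies. The mixed inequalities used in \cite{ABGP} rest on these same results.

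\medskip
Section~\ref{sec:parallel} contains the classical bounds for parallel sets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:final}, we settle the case of equality and comment on the assumptions.

\section{On the parallel sets of admissible domains}\label{sec:parallel}

Let $D\subset\R^2$ be the interior of a $C^2$ Jordan curve of length $L$, and let $r_D$ be its inradius. The \textit{inequalities of Sz.-Nagy} \cite{Nagy} (see also \cite{Hartman}) state that
\begin{equation}\label{eq:nagy}
\begin{aligned}
|\{x\notin D:\ \dist(x,\pa D)=t\}|&\leq L+2\pi t &&\text{for a.e. } t>0,\\
|\{x\in D:\ \dist(x,\pa D)=t\}|&\leq L-2\pi t &&\text{for a.e. } t\in(0,r_D).
\end{aligned}
\end{equation}

Next, let $E\subset\R^N$ be a bounded convex domain. Its quermassintegrals $W_1(E),\dots,W_N(E)$ are the coefficients in the \textit{Steiner formula}
\[
|\pa(E+B_t)|=N\sum_{i=0}^{N-1}\binom{N-1}{i}W_{i+1}(E)\,t^i,\qquad t>0.
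\]
One has $NW_1(E)=|\pa E|$, $W_N(E)=|B_1|$, and $W_j(B_r)=|B_1|r^{N-j}$. For $1\leq j\leq N-1$, let $R_j(E)$ be the radius of the ball with the same $W_j$ as $E$. The \textit{Alexandrov--Fenchel inequalities} say that $R_1(E)\leq\dots\leq R_{N-1}(E)$. See \cite[Chapters~4 and~7]{Schneider} for these facts. Comparing the Steiner formulas for $E$ and for balls term by term, we get
\begin{equation}\label{eq:sandwich}
|\pa B_{R_1(E)+t}|\leq|\pa(E+B_t)|\leq|\pa B_{R_{N-1}(E)+t}|,\qquad t>0.
\end{equation}

For $x\in\overline\Omega$, set $\din(x)=\dist(x,\pa\Omi)$ and $\dout(x)=\dist(x,\pa\Omo)$. The following lemma is known, cf.\ \cite{AG} for the convex case. We include its derivation for completeness.

\begin{lemma}\label{lem:parallel}
Let $\Omega\in\K$. Then $|\pa\Omi|\leq|\pa B_\alpha|$ and, for a.e.\ $t\in(0,\beta-\alpha)$,
\begin{equation}\label{eq:parallel}
|\Omega\cap\{\din=t\}|\leq|\pa B_{\alpha+t}|,
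\qquad
|\Omega\cap\{\dout=t\}|\leq|\pa B_{\beta-t}|.
\end{equation}
\end{lemma}

\begin{proof}
If $t$ exceeds the inradius of $\Omo$, then the second set in \eqref{eq:parallel} is empty. So for the second bound we may assume that $t$ is smaller than this inradius. For $N=2$, it now suffices to apply the first line of \eqref{eq:nagy} to $\Omi$ and the second line to $\Omo$.

Let $N\geq3$. Since $R_1(\Omi)\leq R_{N-1}(\Omi)=\alpha$, we have $|\pa\Omi|\leq|\pa B_\alpha|$. The set $\Omega\cap\{\din=t\}$ lies in $\pa(\Omi+B_t)$, so the first bound in \eqref{eq:parallel} follows from \eqref{eq:sandwich}.

For the second bound, consider the convex domain $E=\{x\in\Omo:\dist(x,\pa\Omo)>t\}$. Its boundary contains $\Omega\cap\{\dout=t\}$, and $E+B_t\subset\Omo$. The perimeter of convex sets is monotone under inclusion, so \eqref{eq:sandwich} gives
\[
|\pa B_{R_1(E)+t}|\leq|\pa(E+B_t)|\leq|\pa\Omo|=|\pa B_\beta|.
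\]
Hence $R_1(E)\leq\beta-t$, that is, $|\pa E|\leq|\pa B_{\beta-t}|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\Omega\in\K$ and write $\lambda=\lambda_1(A)$. We first record an identity for the eigenfunction of the shell, and then transplant this eigenfunction to $\Omega$.

\subsection{The eigenfunction of the shell}

Since $\lambda$ is simple, its eigenfunction is radial. We write it as $\phi(|x|)$, where $\phi\in C^2([\alpha,\beta])$, $\phi>0$ in $(\alpha,\beta)$, and $\max\phi=1$. The maximum is not attained at $\alpha$, because either $\phi(\alpha)=0$ or $\phi'(\alpha)=\hi\phi(\alpha)>0$. For the same reason it is not attained at $\beta$. Thus there is $\rho\in(\alpha,\beta)$ with $\phi(\rho)=1$ and $\phi'(\rho)=0$. The function
\[
e(r)=\phi'(r)^2+\lambda\bigl(1-\phi(r)^2\bigr),\qquad r\in[\alpha,\beta],
\]
therefore satisfies
\begin{equation}\label{eq:e}
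e\geq0\qquad\text{and}\qquad e(\rho)=0.
\end{equation}
In terms of $e$, the equality $Q_A(\phi(|x|))=\lambda\int_A\phi(|x|)^2\dd x$ reads
\begin{equation}\label{eq:shell}
\int_\alpha^\beta e(r)\,|\pa B_r|\dd r+\hi\phi(\alpha)^2|\pa B_\alpha|+\ho\phi(\beta)^2|\pa B_\beta|=\lambda|A|.
\end{equation}

\subsection{The test function}

On $\overline\Omega$, define the $1$-Lipschitz functions
\[
\rin=\min\{\alpha+\din,\rho\},\qquad \rout=\max\{\beta-\dout,\rho\},
\]
which take values in $[\alpha,\rho]$ and $[\rho,\beta]$, respectively. Our test function is
\begin{equation}\label{eq:w}
w=\min\{\phi(\rin),\,\phi(\rout)\}.
\end{equation}
It is Lipschitz on $\overline\Omega$, and $0<w\leq1$ in $\Omega$. Moreover,
\begin{equation}\label{eq:trace}
0\leq w\leq\phi(\alpha)\ \text{ on }\pa\Omi,\qquad 0\leq w\leq\phi(\beta)\ \text{ on }\pa\Omo.
\end{equation}
In particular, $w$ vanishes on every Dirichlet component, so $w\in\widetilde H^1(\Omega)\setminus\{0\}$.

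\begin{lemma}\label{lem:key}
The function \eqref{eq:w} satisfies
\begin{equation}\label{eq:key}
Q_\Omega(w)+\lambda\int_\Omega(1-w^2)\dd x\leq\lambda|A|.
\end{equation}
\end{lemma}

\begin{proof}
The gradients of two Lipschitz functions agree a.e.\ on the set where the functions agree. Hence $|\nabla w|\leq|\phi'(\rin)|$ a.e.\ on $\{w=\phi(\rin)\}$, and $|\nabla w|\leq|\phi'(\rout)|$ a.e.\ on $\{w=\phi(\rout)\}$. These two sets cover $\Omega$, and $e\geq0$, so
\begin{equation}\label{eq:pointwise}
|\nabla w|^2+\lambda(1-w^2)\leq\max\{e(\rin),e(\rout)\}\leq e(\rin)+e(\rout)\quad\text{a.e.\ in }\Omega.
\end{equation}

By \eqref{eq:e}, $e(\rin)$ vanishes where $\din\geq\rho-\alpha$, and $e(\rout)$ vanishes where $\dout\geq\beta-\rho$. Since $|\nabla\din|=|\nabla\dout|=1$ a.e.\ in $\Omega$, the coarea formula and Lemma~\ref{lem:parallel} give
\begin{align*}
\int_\Omega e(\rin)\dd x&=\int_0^{\rho-\alpha}e(\alpha+t)\,|\Omega\cap\{\din=t\}|\dd t\leq\int_\alpha^\rho e(r)\,|\pa B_r|\dd r,\\
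\int_\Omega e(\rout)\dd x&=\int_0^{\beta-\rho}e(\beta-t)\,|\Omega\cap\{\dout=t\}|\dd t\leq\int_\rho^\beta e(r)\,|\pa B_r|\dd r.
\end{align*}
Finally, \eqref{eq:trace}, together with $|\pa\Omi|\leq|\pa B_\alpha|$ and $|\pa\Omo|=|\pa B_\beta|$, yields
\[
\hi\int_{\pa\Omi}w^2\dd\sigma+\ho\int_{\pa\Omo}w^2\dd\sigma\leq\hi\phi(\alpha)^2|\pa B_\alpha|+\ho\phi(\beta)^2|\pa B_\beta|.
\]
By \eqref{eq:shell}, the right-hand sides of the last three estimates add up to $\lambda|A|$. In view of \eqref{eq:pointwise}, this proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\int_\Omega w^2\dd x$, so that $0<m\leq|\Omega|$. By \eqref{eq:rayleigh}, Lemma~\ref{lem:key}, and the assumption $|\Omega|\geq|A|$,
\begin{equation}\label{eq:chain}
\lambda_1(\Omega)\leq\frac{Q_\Omega(w)}{m}\leq\lambda-\lambda\,\frac{|\Omega|-|A|}{m}\leq\lambda-\lambda\,\frac{|\Omega|-|A|}{|\Omega|}=\frac{|A|}{|\Omega|}\,\lambda\leq\lambda.
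\end{equation}
This is \eqref{eq:main}.
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{remark}
For $\Omega\in\K$, the equality $\lambda_1(\Omega)=\lambda_1(A)$ holds only if $\Omega$ is a translate of $A$. For axisymmetric domains with convex $\Omi,\Omo$ and $|\Omega|=|A|$, this is stated in \cite{AGG}.

Indeed, suppose that $\lambda_1(\Omega)=\lambda$. Then \eqref{eq:chain} consists of equalities. Hence $|\Omega|=|A|$, the function $w$ is a first eigenfunction of $\Omega$, and equality holds in \eqref{eq:key}. The last fact forces $\min\{e(\rin),e(\rout)\}=0$ a.e., by \eqref{eq:pointwise}. Since $(r^{N-1}\phi')'=-\lambda r^{N-1}\phi<0$ in $(\alpha,\beta)$, both $\phi'$ and $e$ vanish only at $\rho$. Consequently, the open layers $\Omega\cap\{\din<\rho-\alpha\}$ and $\Omega\cap\{\dout<\beta-\rho\}$ are disjoint. Looking at a shortest segment between the boundary components, we obtain
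\begin{equation}\label{eq:gap}
\dist(\pa\Omi,\pa\Omo)\geq\beta-\alpha.
\end{equation}

In the first layer we have $w=\phi(\alpha+\din)$, and $\din$ is of class $C^2$ near $\pa\Omi$. Comparing $-\Delta w=\lambda w$ with the equation for $\phi$, we find $\Delta\din=(N-1)/(\alpha+\din)$ there. Let $\kappa_1,\dots,\kappa_{N-1}$ be the principal curvatures at a point of $\pa\Omi$, with the sign that makes them positive for a ball. By \cite[Lemmas~14.16 and~14.17]{GT}, the last equality means that
\[
\sum_{i=1}^{N-1}\frac{\kappa_i}{1+\kappa_it}=\frac{N-1}{\alpha+t}\qquad\text{for all small }t>0.
\]
The values and the first derivatives at $t=0$ give $\sum_i(\kappa_i-1/\alpha)^2=0$. So the connected hypersurface $\pa\Omi$ is a sphere of radius $\alpha$, and $\Omi=B_\alpha$ after a translation. Now \eqref{eq:gap} gives $B_\beta\subset\Omo$, and $|\Omega|=|A|$ gives $\Omo=B_\beta$.
\end{remark}

\begin{remark}
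When $\Omi$ and $\Omo$ are convex, the proof of Theorem~\ref{thm:main} does not use their smoothness, and the convex part of the proof of Lemma~\ref{lem:parallel} also applies to $N=2$. Thus \eqref{eq:main} holds for arbitrary bounded convex domains satisfying the constraints that define $\K$. This covers the setting of \cite{GP}.
\end{remark}

\begin{remark}
For $N\geq3$, it is asked in \cite[Section~5]{ABGP} whether the constraint on $W_{N-1}(\Omi)$ can be replaced by $|\pa\Omi|=|\pa B_\alpha|$. Our argument does not answer this question. In that case $R_1(\Omi)=\alpha$, and \eqref{eq:sandwich} reverses the first bound in \eqref{eq:parallel} for small $t$.
\end{remark}

\end{document}
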